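\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\h}{\mathsf{h}}
\newcommand{\Lnu}{\ensuremath{(\mathsf{Lim}_\nu)}}
\newcommand{\Lrho}{\ensuremath{(\mathsf{Lim}_\rho)}}
\newcommand{\Lth}{\ensuremath{(\mathsf{Lim}_\Theta)}}
\newcommand{\Lneq}{\ensuremath{(\mathsf{Lim}_{\neq})}}
\newcommand{\TGP}{\ensuremath{(\mathsf{Tight}_{\mathsf{GP}})}}
\newcommand{\TGHP}{\ensuremath{(\mathsf{Tight}_{\mathsf{GHP}})}}

\title{A short proof of the scaling limit of trees\\ with fixed degrees and heights}
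\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanc-Renaudie and Kammerer showed that uniform trees in which every vertex has a prescribed degree and height have a scaling limit for the Gromov--Prokhorov topology and, under further assumptions, for the Gromov--Hausdorff--Prokhorov topology. We give a short proof of both statements. Distances between random vertices are handled by comparing products of finite stochastic matrices. Tightness for both topologies comes from one first-moment bound on the number of ancestors of a set. The original proof uses that the rate of binary merges has no atoms. We weaken this requirement and show that it cannot be dropped.
\end{abstract}

\section{Introduction}

\subsection{Model}

Trees with fixed degrees and heights were introduced by Blanc-Renaudie and Kammerer \cite{BK}. They appear when a Bienaym\'e--Galton--Watson tree, possibly in a varying environment, is conditioned on the offspring numbers in each generation. The purpose of this paper is to prove their scaling limit by a simpler argument.

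For each $n\ge1$ and each height $i\ge0$, we are given a non-increasing sequence of non-negative integers $(d_{i,j})_{j\ge1}$ with finite sum $D_i$. These depend on $n$, which we usually omit from the notation. We require that $d_{0,2}=0$, that at most $D_i$ of the numbers $d_{i+1,j}$ be positive, and that $\h^n:=\inf\{i:D_i=0\}$ be finite. The vertices of height $i$ form the deterministic set
\[
L_i:=\{(i,j):1\le j\le D_{i-1}\},\qquad\text{where } D_{-1}:=1 .
\]
Independently for each $i$, let $f_i:L_{i+1}\to L_i$ be uniform among the maps under which each $(i,j)$ has $d_{i,j}$ preimages. In the tree $\T^n$, the father of $v\in L_{i+1}$ is $f_i(v)$. Note that relabelling $L_{i+1}$ does not change the law of $f_i$.

We write $|v|$ for the height of $v$ and $d$ for the graph distance. The space $\T^n/n$ is the vertex set with the distance $d/n$ and the uniform probability measure.

\subsection{Main results}

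For $d_{i,j}\ge1$ put $x_{i,j}:=d_{i,j}/D_i$. When $D_i\ge2$, put also $y_{i,j}:=(d_{i,j}-1)/(D_i-1)\le x_{i,j}$ and, for integers $k\ge1$,
\[
c_i:=\sum_j x_{i,j}\,y_{i,j},\qquad
\tau_i(k):=\sum_j x_{i,j}\min(k y_{i,j},1).
\]
Such sums run over the $j$ with $d_{i,j}\ge1$, and $x_{i,j}:=0$ for the other $j$. Thus $c_i$ is the probability that two given vertices of $L_{i+1}$ are siblings. If $D_i\le1$ we set $c_i:=0$ and $\tau_i(k):=\infty$. For an interval $I$, let $\tau_I(k):=\sum_{i\in I}\tau_i(k)$.

The limit has three parameters:
\begin{itemize}
\item a non-atomic probability measure $\nu$ with support $[0,1]$, for the profile;
\item a locally finite measure $\rho$ on $(0,1)$, for the small degrees;
\item a family $\Theta$ of sequences $\theta_1(t)\ge\theta_2(t)\ge\dots\ge0$ with sum at most $1$, indexed by $t\in(0,1)$, for the large degrees. The numbers $\sigma(t):=\sum_j\theta_j(t)^2$ are summable over each compact subset of $(0,1)$.
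\end{itemize}
We set $\mu:=\rho+\sum_t\sigma(t)\delta_t$. Except in Section~\ref{sec:example}, the two parts of $\mu$ have no atom in common (see Remark~\ref{rem:atoms}):
\begin{equation}\label{eq:sep}
\rho(\{t\})=0\quad\text{whenever}\quad\theta_1(t)>0 .
\end{equation}
The assumptions of \cite{BK} on the degrees are the following, as $n\to\infty$.
\begin{description}
\item[\Lnu] $\sum_i D_i\,\delta_{i/n}\big/\sum_iD_i\to\nu$ weakly.
\item[\Lrho] $\sum_{1\le i<n}c_i\,\delta_{i/n}\to\mu$ vaguely on $(0,1)$.
\item[\Lth] $\sum_{1\le i<n}\sum_j\delta_{(i/n,\,x_{i,j})}\to\sum_{t,j:\,\theta_j(t)>0}\delta_{(t,\theta_j(t))}$ vaguely on $(0,1)\times(0,\infty)$.
\item[\Lneq] For each $\e>0$ there is $\delta(\e)>0$ such that, for all $n$, any two distinct heights $i,i'\in(\e n,(1-\e)n)$ with $x_{i,1}>\e$ and $x_{i',1}>\e$ satisfy $|i-i'|>\delta(\e)n$.
\item[\TGP] For all $0<s<t<1$, we have $\rho([s,t])>0$ or $\sum_{u\in[s,t]}\sum_j\theta_j(u)=\infty$.
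\end{description}

\begin{theorem}[{\cite[Theorem 1.2]{BK}}]\label{th:GP}
Under \Lnu, \Lrho, \Lth, \Lneq{} and \TGP, the space $\T^n/n$ converges in law for the Gromov--Prokhorov (GP) topology. The law of the limit $\T(\nu,\rho,\Theta)$ is characterised by the distance matrices of Section~\ref{sec:limit}.
\end{theorem}

To control all the vertices, and not only typical ones, one needs enough merges at every scale.
\begin{description}
\item[\TGHP] For all $0<s<t<1$ there are $n_*,k_*$ such that, for $n\ge n_*$, $k_*\le k\le\max_iD_i$ and $a\in[sn,tn]$,
\[
\tau_{[a,\,a+n/(\log\log k)^2]}(k)\ge\log k .
\]
\end{description}

\begin{theorem}[{\cite[Theorem 1.3]{BK}}]\label{th:GHP}
If in addition $\h^n\sim n$ and \TGHP{} holds, then $\T(\nu,\rho,\Theta)$, taken with full support, is compact, and the convergence holds for the Gromov--Hausdorff--Prokhorov (GHP) topology.
\end{theorem}

\begin{remark}\label{rem:atoms}
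The statements in \cite{BK} display no condition on the atoms of $\rho$, but their proof uses explicitly that $\rho$ has no atom at all \cite[Section 3.2]{BK}. Condition \eqref{eq:sep} is weaker, so every case proved there is covered here. Some such condition is necessary: Section~\ref{sec:example} shows that both theorems are false if \eqref{eq:sep} is omitted.
\end{remark}

\subsection{Connections with previous works}

To our knowledge, the only earlier proof of these theorems is that of \cite{BK}. It separates small from large degrees by a slowly vanishing threshold, pads the sample with auxiliary vertices, and proves a Poisson approximation in total variation. It proves leaf-tightness twice by drift inequalities, once for the limit and once for $\T^n$. For the GHP topology it also builds nested systems of paths, the $k$-trails, and compares them with each other and with the sample.

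None of these steps is needed here. The genealogy of a sample is a finite Markov chain, and we compare its transition matrices directly with those of the limit. For tightness, we use that the excess over $k$ of the number of ancestors of a set contracts in mean at each height (Lemma~\ref{lem:contract}). Applied to a sample, this gives GP tightness. Applied to a whole generation, it gives the additional bound needed for GHP tightness. No tightness estimate is made on the limit.

Several ingredients are borrowed, and we prove them again in the form we need. From \cite{BK} we take the limit object, the substance of Lemma~\ref{lem:degrees}, the bound $1-\tau_i(k)/2$ on the probability that one line avoids $k$ others, and the scales $K^{2^j}$. Without large degrees, the limit goes back to Aldous \cite{Ald98}. The principle that a higher vertex is more likely to merge with a sample is used in \cite{BBKK,BK}; Proposition~\ref{prop:close} is arranged so that it reduces to an inclusion of events.

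Comparing products of transition matrices is a classical route to coalescents, see Kingman \cite{Kin} and M\"ohle \cite{Moh}. Coalescents with large merges at fixed times also arise in \cite{ABFW}. Ranking the lines in Lemma~\ref{lem:contract} is in the spirit of the lookdown construction \cite{DK}. Deducing compactness from coming down from infinity is standard for coalescent trees \cite{Eva,BP}. In particular, the net of ancestors in Section~\ref{sec:GHP} is the one used by Li, Wang and Zheng \cite{LWZ} for Cannings trees, under moment conditions which exclude large merges. The criteria in the appendix are variants of those of Aldous \cite{Ald93}; see also \cite{GPW,BBKK}.

\paragraph{Plan of the paper.}
Section~\ref{sec:limit} describes the limit. Theorems~\ref{th:GP} and~\ref{th:GHP} are proved in Sections~\ref{sec:GP} and~\ref{sec:GHP}. Section~\ref{sec:example}, which the proofs do not use, contains the counterexample. Appendix~\ref{sec:app} recalls the topologies and proves the leaf-tightness criteria.

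\section{Definition of the limit}\label{sec:limit}

Fix $m\ge1$ and write $[m]=\{1,\dots,m\}$. In the growth-coalescent of \cite{BK}, the height decreases from $1$ to $0$ while the particles $1,\dots,m$ appear and gather into clusters. A cluster is named after its smallest element. All the random choices below are independent.
\begin{description}
\item[Birth.] The cluster $\{r\}$ appears at a height $H_r$ of law $\nu$.
\item[Small merge.] Each pair $q<r$ has a Poisson process of intensity $\rho$. At its points, the clusters named $q$ and $r$ merge if both exist. Points falling on the same atom of $\rho$ are treated in a uniform random order.
\item[Large merge.] When $\theta_1(t)>0$, each $r$ receives at height $t$ the colour $j\ge1$ with probability $\theta_j(t)$, and no colour with the remaining probability. Clusters whose names have the same colour merge.
\end{description}
In a compact interval $I\subset(0,1)$, the expected number of Poisson points and of pairs sharing a colour is $\binom m2\mu(I)<\infty$. Since $\max_rH_r<1$, the process is well defined. Let $\Pi(t)$ be the partition of $\{r:H_r\ge t\}$ produced by the events at heights at least $t$, and let $\Pi(0):=\{[m]\}$. Let $H_{q,r}$ be the largest height at which $q$ and $r$ lie in one cluster. The limiting distance matrix is
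\[
\Delta_{q,r}:=H_q+H_r-2H_{q,r},\qquad q,r\in[m].
\]
The existence of a space with these distance matrices will follow from the proof of Theorem~\ref{th:GP}.

We describe the merges by matrices indexed by the partitions of subsets of $[m]$. Let $Q$ be Kingman's generator, under which each pair of blocks merges at rate $1$. Let $R_u$ be the transition matrix of the large merge at height $u$. Let $P_{s,t}$ be the transition matrix of all the merges, without births, from height $t$ down to height $s$. The letter $C$ and the symbol $O$ involve constants depending only on $m$. For the norm $\|A\|:=\max_\pi\sum_{\pi'}|A(\pi,\pi')|$ and stochastic matrices, telescoping gives
\begin{equation}\label{eq:tele}
\|A_1\cdots A_p-B_1\cdots B_p\|\le\sum_{\ell=1}^p\|A_\ell-B_\ell\| .
\end{equation}

\begin{lemma}\label{lem:limit}
Let $0<s<t<1$ not be atoms of $\mu$, and let $F=\{u_1>\dots>u_p\}$ be a set of points of $(s,t)$ where $\theta_1>0$. Let $I_0,\dots,I_p$ be the components of $(s,t)\setminus F$, from top to bottom. Then
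\begin{equation}\label{eq:trunc}
\big\|P_{s,t}-e^{\mu(I_0)Q}R_{u_1}e^{\mu(I_1)Q}\cdots R_{u_p}e^{\mu(I_p)Q}\big\|\le C\sum_{u\in[s,t]\setminus F}\sigma(u).
\end{equation}
\end{lemma}

\begin{proof}
Call $\eta$ the sum on the right. Erasing the colours outside $F$ changes the outcome with probability at most $\binom m2\eta$. The transition matrix then becomes the displayed product with $\rho$ in place of $\mu$. By \eqref{eq:tele}, passing from $\rho$ to $\mu$ costs at most $\|Q\|\sum_\ell(\mu-\rho)(I_\ell)=\|Q\|\eta$.
\end{proof}

\section{GP convergence}\label{sec:GP}

We work under the assumptions of Theorem~\ref{th:GP}. Let $V_0,V_1,\dots$ be independent uniform vertices, independent of the maps $f_i$, and let $S_m:=\{V_1,\dots,V_m\}$. By \Lnu, the law of $|V_r|/n$ tends to $\nu$, and $\liminf\h^n/n\ge1$. In view of Proposition~\ref{prop:criterion}, we have to show that the distances within $S_m$ converge, and that $V_0$ is close to $S_m$ when $m$ is large.

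\subsection{Merges at a single height}

We first locate the large degrees.

\begin{lemma}\label{lem:degrees}
Let $a_n/n\to s$ and $b_n/n\to t$, where $0<s<t<1$.
\begin{enumerate}
\item[(a)] We have $\min_{a_n\le i\le b_n}D_i\to\infty$.
\item[(b)] If $\theta_1(u)>0$, there are heights $i_n(u)$ such that $i_n(u)/n\to u$ and $x_{i_n(u),j}\to\theta_j(u)$ for all $j$.
\item[(c)] For $\e>0$, let $F_\e$ be the finite set $\{u\in[s,t]:\theta_1(u)\ge\e\}$. For large $n$, every $i\in[a_n,b_n]\setminus i_n(F_\e)$ satisfies $x_{i,1}<\e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For large $n$ and $i\le b_n$, both $D_i$ and $D_{i+1}$ are positive. Then $x_{i,1}\ge1/D_i$, and also $x_{i+1,1}\ge1/D_i$ because $\#L_{i+1}=D_i$. Hence, for small $\e>0$ and large $n$, having $D_i<1/\e$ with $i\in[a_n,b_n]$ would contradict \Lneq{} at the heights $i$ and $i+1$.

(b) By \Lth{} there are points $(i_n/n,x_{i_n,j_n})$ tending to $(u,\theta_1(u))$. Take $0<\e<\min(u,1-u,\theta_1(u))$ and a small enough neighbourhood $U$ of $u$. Then $u$ is the only point of $U$ where $\theta_1>\e$. By \Lneq, for large $n$, $i_n$ is the only height $i\in nU$ with $x_{i,1}>\e$. So \Lth{} gives $\sum_jg(x_{i_n,j})\to\sum_jg(\theta_j(u))$ for every continuous $g$ vanishing on $[0,\e]$. Since $\e$ is arbitrary and the sequences are non-increasing in $j$, they converge term by term.

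(c) Otherwise, along a subsequence, there are offending heights $i$ with $(i/n,x_{i,1})\to(u,x)\in[s,t]\times[\e,1]$. This point must be an atom of the limit in \Lth, so $u\in F_\e$. Then \Lneq{} forces $i=i_n(u)$ for large $n$, a contradiction.
\end{proof}

When $D_i\ge m$, let $P_i$ be the transition matrix of the following step: place the blocks on distinct vertices of $L_{i+1}$, and merge those whose vertices are siblings. By symmetry, the choice of the vertices is irrelevant.

\begin{lemma}\label{lem:step}
If $D_i\ge\max(m,6)$, then $\|P_i-e^{c_iQ}\|\le Cx_{i,1}c_i$. If $\theta_1(u)>0$, then $P_{i_n(u)}\to R_u$ and $c_{i_n(u)}\to\sigma(u)$.
\end{lemma}

\begin{proof}
Consider two distinct pairs of vertices, and a vertex $w$ of the second pair which is not in the first. Given the fathers of the other two or three vertices, $w$ has any prescribed father with probability at most $d_{i,1}/(D_i-3)\le2x_{i,1}$. So both pairs are pairs of siblings with probability at most $2x_{i,1}c_i$. It follows that a given pair is the only one to merge with probability $c_i+O(x_{i,1}c_i)$, and that several pairs merge with probability $O(x_{i,1}c_i)$. In other words, $P_i=\mathrm{Id}+c_iQ+O(x_{i,1}c_i)$. The matrix $e^{c_iQ}$ has the same expansion, because $c_i\le x_{i,1}$.

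Now let $i=i_n(u)$ and fix $J$. For $j\le J$, give the colour $j$ to the children of $(i,j)$. By Lemma~\ref{lem:degrees}(a) and (b), the colours of $m$ distinct vertices are asymptotically independent, with probabilities $\theta_1(u),\dots,\theta_J(u)$. Both in $P_i$ and in $R_u$, a merge with index $j>J$ occurs with probability at most $m^2/J$, since $x_{i,j}$ and $\theta_j(u)$ are at most $1/j$. Letting $J\to\infty$ gives $P_i\to R_u$. The case $m=2$ gives $c_i\to\sigma(u)$.
\end{proof}

\subsection{Convergence of the distances between random vertices}

\begin{lemma}\label{lem:product}
Let $a_n/n\to s$ and $b_n/n\to t$, where $0<s<t<1$ are not atoms of $\mu$. Then $P_{b_n-1}\cdots P_{a_n}\to P_{s,t}$.
\end{lemma}

\begin{proof}
Fix $\e>0$ and use the notation of Lemma~\ref{lem:limit} with $F=F_\e$. For large $n$, removing the heights $i_n(u_1)>\dots>i_n(u_p)$ cuts $[a_n,b_n)$ into $p+1$ runs. Let $\gamma_0,\dots,\gamma_p$ be the sums of $c_i$ over these runs, from top to bottom. By Lemma~\ref{lem:degrees}(c), Lemma~\ref{lem:step} and \eqref{eq:tele},
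\[
\big\|P_{b_n-1}\cdots P_{a_n}-e^{\gamma_0Q}P_{i_n(u_1)}e^{\gamma_1Q}\cdots P_{i_n(u_p)}e^{\gamma_pQ}\big\|\le C\e\sum_{a_n\le i<b_n}c_i .
\]
By \Lrho{} and Lemma~\ref{lem:step}, the measure $\sum_{i\notin i_n(F)}c_i\delta_{i/n}$ converges vaguely to $\mu-\sum_{u\in F}\sigma(u)\delta_u$. By \eqref{eq:sep}, this limit gives no mass to $F\cup\{s,t\}$. Hence $\gamma_\ell\to\mu(I_\ell)$, and the second product above converges to the product in \eqref{eq:trunc}. Therefore
\[
\limsup_{n\to\infty}\|P_{b_n-1}\cdots P_{a_n}-P_{s,t}\|\le C\e\mu([s,t])+C\sum_{u\in[s,t]\setminus F_\e}\sigma(u),
\]
which tends to $0$ with $\e$.
\end{proof}

\begin{proposition}\label{prop:fdd}
For every $m$, the matrix $(d(V_q,V_r)/n)_{q,r\in[m]}$ converges in law to $(\Delta_{q,r})_{q,r\in[m]}$.
\end{proposition}

\begin{proof}
We condition on the heights. By Skorokhod's representation and dominated convergence, we may take them deterministic, with $|V_r|/n\to H_r$. As $\nu$ is non-atomic, we may assume that the $H_r$ are distinct points of $(0,1)$ and are not atoms of $\mu$. Each $V_r$ is then uniform among the vertices of its height.

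Let $\Pi^n(i)$ be the partition of $\{r\in[m]:|V_r|\ge i\}$ according to the ancestor of $V_r$ at height $i$. As $i$ decreases, this is a Markov chain. It moves from $i+1$ to $i$ by $P_i$, after which $r$ is added if $i=|V_r|$. The new element forms a singleton except with probability at most $m/D_{i-1}$, which tends to $0$ by Lemma~\ref{lem:degrees}(a).

Let $G\subset(0,1)$ be a finite set avoiding the $H_r$ and the atoms of $\mu$. Applying Lemma~\ref{lem:product} between consecutive points of $G\cup\{H_1,\dots,H_m\}$ shows that $(\Pi^n(\lceil sn\rceil))_{s\in G}$ converges in law to $(\Pi(s))_{s\in G}$. The most recent common ancestor $V_q\wedge V_r$ has height at least $sn$ exactly when $q$ and $r$ share a block of $\Pi^n(\lceil sn\rceil)$. Since $G$ can be arbitrarily fine, $(|V_q\wedge V_r|/n)_{q,r}$ converges in law to $(H_{q,r})_{q,r}$. Finally, $d(V_q,V_r)=|V_q|+|V_r|-2|V_q\wedge V_r|$.
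\end{proof}

\subsection{Leaf-tightness}

For $a\le b$ and $B\subset L_b$, let $N_a(B)$ be the number of ancestors of $B$ at height $a$. Tightness for both topologies rests on the following bound.

\begin{lemma}\label{lem:contract}
For every $k\ge1$ and every deterministic $B\subset L_b$,
\[
\E\big[(N_a(B)-k)_+\big]\le\#B\cdot e^{-\tau_{[a,b)}(k)/2}.
\]
\end{lemma}

\begin{proof}
Let $a\le i<b$. Condition on the ancestors $v_1,\dots,v_N$ of $B$ at height $i+1$, which are independent of $f_i$, and suppose that $N>k$. Then $N_i(B)-k$ is at most the number of $r>k$ such that $v_r$ has no sibling among $v_1,\dots,v_k$. The father of $v_r$ is $(i,j)$ with probability $x_{i,j}$, and its siblings then form a uniform subset of size $d_{i,j}-1$ of the other $D_i-1$ vertices. So each $r>k$ is counted with probability at most
\[
\sum_jx_{i,j}(1-y_{i,j})^k\le\sum_jx_{i,j}\Big(1-\tfrac12\min(ky_{i,j},1)\Big)=1-\tfrac12\tau_i(k).
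\]
The conditional mean of $(N_i(B)-k)_+$ is thus at most $(N-k)_+\,e^{-\tau_i(k)/2}$. This also holds when $N\le k$, as both sides vanish. Now iterate over $i$.
\end{proof}

Assumption \TGP{} is used only to make the exponent large.

\begin{lemma}\label{lem:tau}
For $0<s<t<1$, we have $\lim_{k\to\infty}\liminf_{n\to\infty}\tau_{[sn,tn]}(k)=\infty$.
\end{lemma}

\begin{proof}
Since $\min(ky,1)=ky-(ky-1)_+$ and $y_{i,j}\le x_{i,j}$, we have $\tau_i(k)\ge kc_i-\sum_jx_{i,j}(kx_{i,j}-1)_+$. Let $0\le\varphi\le1$ be continuous, supported in $(s,t)$, and equal to $1$ on a non-trivial interval. Multiply by $\varphi(i/n)$, sum over $i$, and apply \Lrho{} and \Lth{} to the two terms. This gives
\[
\liminf_{n\to\infty}\tau_{[sn,tn]}(k)\ge k\int\varphi\,\mathrm d\rho+\sum_{u,j}\varphi(u)\,\theta_j(u)\min(k\theta_j(u),1).
\]
The right-hand side tends to infinity with $k$, by \TGP{} and monotone convergence.
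\end{proof}

We deduce that boundedly many vertices of a given height, chosen without looking below that height, are all close to a large sample.

\begin{proposition}\label{prop:close}
Let $t\in[0,1)$ and $z:=\lfloor tn\rfloor$. Let $A_n$ be a random subset of $L_z$, independent of $\big((f_i)_{i<z},(V_r)_{r\ge1}\big)$, and suppose that $(\#A_n)_n$ is tight. Then for all $\delta>0$,
\[
\lim_{m\to\infty}\limsup_{n\to\infty}\P\big(\exists v\in A_n:\ d(v,S_m)>\delta n\big)=0 .
\]
\end{proposition}

\begin{proof}
If $t=0$, the upper limit is at most $\nu((\delta,\infty))^m$, which tends to $0$. So assume that $0<\delta<t$, and put $a:=\lfloor(t-\delta/3)n\rfloor$ and $b:=\lfloor(t-\delta/6)n\rfloor$. Write $w\preceq v$ if $a\le|w|\le|v|$ and the two vertices have the same ancestor at height $a$. Call a vertex $v$ of height at least $a$ \emph{bad} if no $w\in S_m$ satisfies $w\preceq v$. For large $n$, a vertex of $L_z$ which is not bad is within distance $2(z-a)\le\delta n$ of $S_m$.

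The set of bad vertices of $L_i$ is determined by $S_m$ and $(f_j)_{j<i}$, and its law is invariant under relabelling of $L_i$. So all the vertices of $L_i$ are bad with the same probability $p_i$. If $v\in L_{i+1}$ is bad and $i\ge a$, then its father $f_i(v)$ is bad. As $f_i$ is independent of the set of bad vertices of $L_i$, we get $p_{i+1}\le p_i$. Consequently
\begin{equation}\label{eq:mono}
p_z\,\P(b\le|V_0|\le z)\le\P(|V_0|\ge b,\ V_0\text{ is bad}).
\end{equation}

Call $r\in\{0,\dots,m\}$ \emph{minimal} if $|V_r|\ge b$ and no other $q\in\{0,\dots,m\}$ satisfies $V_q\preceq V_r$. The event on the right of \eqref{eq:mono} says that $0$ is minimal. Two vertices with the same ancestor at height $a$ are comparable for $\preceq$. Hence there are at most $N_a(B)$ minimal indices, where $B$ is the set of ancestors at height $b$ of $V_0,\dots,V_m$. This set has at most $m+1$ elements and is independent of $(f_i)_{i<b}$. By exchangeability of the $V_r$ and Lemma~\ref{lem:contract}, for every $k$,
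\[
p_z\,\P(b\le|V_0|\le z)\le\frac{\E[N_a(B)]}{m+1}\le\frac k{m+1}+e^{-\tau_{[a,b)}(k)/2}.
\]
Here $\P(b\le|V_0|\le z)\to\nu([t-\delta/6,t])>0$. Let $n$, then $m$, then $k$ tend to infinity. Lemma~\ref{lem:tau} gives $\lim_m\limsup_np_z=0$. Finally, by independence, $A_n$ contains a bad vertex with probability at most $\P(\#A_n>K)+Kp_z$ for every $K$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:GP}]
Fix an integer $M$ and put $z_\ell:=\lfloor\ell n/M\rfloor$. For $0\le\ell<M$, let $A_n^\ell$ consist of the ancestor of $V_0$ at height $z_\ell$, if there is one. It is determined by $V_0$ and $(f_i)_{i\ge z_\ell}$, so Proposition~\ref{prop:close} applies to it. With probability tending to $1$ we have $|V_0|\le n$, and then $V_0$ is within distance $n/M+1$ of $\bigcup_\ell A_n^\ell$. Therefore
\[
\lim_{m\to\infty}\limsup_{n\to\infty}\P\big(d(V_0,S_m)>3n/M\big)=0 .
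\]
As $M$ is arbitrary, Propositions~\ref{prop:fdd} and~\ref{prop:criterion}(i) give the theorem.
\end{proof}

\section{GHP convergence}\label{sec:GHP}

We repeat the last argument with whole generations in place of $V_0$. For this we only need to know that a generation has boundedly many ancestors at a macroscopic distance below it.

\begin{lemma}\label{lem:cdi}
Under the assumptions of Theorem~\ref{th:GHP}, for $0<s<t<1$, the sequence $\big(N_{\lfloor sn\rfloor}(L_{\lfloor tn\rfloor})\big)_n$ is tight.
\end{lemma}

\begin{proof}
Take a large integer $K$, and then $n$ large. Put $k_j:=K^{2^j}$, and let $J\ge0$ be the first index with $k_J\ge\max_iD_i$. For $j<J$, put $\ell_j:=1+\lfloor n/(\log\log k_j)^2\rfloor$. By \TGHP, the sum of $\tau_i(k_j)$ over any $\ell_j$ consecutive heights starting in $[sn,tn]$ is at least $\log k_j>1$. On $[sn,tn]$ we have $D_i\ge2$ by Lemma~\ref{lem:degrees}(a), hence $\tau_i(k_j)\le1$. This forces $\ell_j\ge2$, so $\ell_j\le2n/(\log\log k_j)^2$. Since $K$ is large,
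\[
\sum_{j<J}6\ell_j\le\sum_{j\ge0}\frac{12\,n}{(j\log2+\log\log K)^2}\le\frac{(t-s)n}2 .
\]

Start from $L_{\lfloor tn\rfloor}$, which has at most $k_J$ vertices. Follow its ancestors down through stages $j=J-1,\dots,0$, where stage $j$ consists of $6\ell_j$ heights. By the last display, all the stages lie in $[sn,tn]$. Given that stage $j$ begins with at most $k_{j+1}=k_j^2$ ancestors, Lemma~\ref{lem:contract} and Markov's inequality show that it ends with more than $k_j$ ancestors with probability at most
\[
k_j^2\,e^{-3\log k_j}=1/k_j .
\]
Hence $\P\big(N_{\lfloor sn\rfloor}(L_{\lfloor tn\rfloor})>K\big)\le\sum_{j\ge0}1/k_j\le2/K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:GHP}]
Fix $M\ge3$ and put $z_\ell:=\lfloor\ell n/M\rfloor$. Let $A_n^0$ consist of the root. For $1\le\ell\le M-2$, let $A_n^\ell$ be the set of ancestors of $L_{z_{\ell+1}}$ at height $z_\ell$. It is determined by $(f_i)_{i\ge z_\ell}$, and its size is tight by Lemma~\ref{lem:cdi}. So Proposition~\ref{prop:close} applies to each of these sets.

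Every vertex of height at least $z_{\ell+1}$ has an ancestor in $A_n^\ell$. Since $\h^n\sim n$, for large $n$ every vertex is within distance $3n/M$ of $\bigcup_\ell A_n^\ell$. Therefore
\[
\lim_{m\to\infty}\limsup_{n\to\infty}\P\Big(\max_{v\in\T^n}d(v,S_m)>4n/M\Big)=0 .
\]
Propositions~\ref{prop:fdd} and~\ref{prop:criterion}(ii) give the theorem.
\end{proof}

\section{A counterexample with a common atom}\label{sec:example}

When \eqref{eq:sep} fails, the parameters do not record whether a burst of small merges takes place just above or just below a large merge. We show that the order matters.

Let $\lambda\in[0,1)$ and $w:=\lfloor\sqrt n\rfloor$. For large $n$, take $\h^n=n$ and $D_i=2n$ for all $i<n$, with the following degrees at the heights $1\le i<n$.
\begin{itemize}
\item At height $\lfloor n/2\rfloor$, two vertices have degree $n$.
\item At each of the $w$ heights just above it if $n$ is even, or just below it if $n$ is odd, $w$ vertices have degree $2w$.
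\item At each other height, called ordinary, $\lfloor\lambda n\rfloor$ vertices have degree $2$.
\end{itemize}
All remaining degrees are $0$ or $1$. The four $\mathsf{Lim}$ assumptions hold with $\nu=\mathrm{Leb}$, $\rho=\frac\lambda2\mathrm{Leb}+\delta_{1/2}$ and $\theta_1(\frac12)=\theta_2(\frac12)=\frac12$, all other $\theta_j(t)$ being zero. If $\lambda>0$, then \TGP{} holds. So does \TGHP, because $\tau_i(k)\ge\lambda k/(4n)$ at ordinary heights for $k\le2n$ and large $n$.

First take $\lambda=0$ and $m=4$, and write $R=R_{1/2}$. By Lemma~\ref{lem:step} and \eqref{eq:tele}, which do not use \eqref{eq:sep}, the distance matrix has a limit law along each parity. In the limit, the particles born above $\frac12$ merge at height $\frac12$ according to $e^QR$ for even $n$, and according to $Re^Q$ for odd $n$. All other merges occur at height $0$. The event
\[
\{\Delta_{1,3}>7/4,\ \ \Delta_{2,4}>7/4,\ \ \Delta_{1,2}\le1,\ \ \Delta_{3,4}\le1\}
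\]
occurs exactly when $H_1+H_3>7/4$, $H_2+H_4>7/4$, and the partition formed at height $\frac12$ is $12|34$.

Starting from four singletons, $Re^Q$ produces $12|34$ with probability $e^{-1}/8$. For $e^QR$, distinguishing whether $e^Q$ leaves four, three or two blocks, the probability is
\[
\frac18\,e^{-6}+\frac14\cdot\frac23\big(e^{-3}-e^{-6}\big)+\frac12\Big(\frac{e^{-1}}5-\frac{e^{-3}}3+\frac{2e^{-6}}{15}\Big)=\frac{e^{-1}}{10}+\frac{e^{-6}}{40}<\frac{e^{-1}}8 .
\]
So the two limit laws differ.

For $\lambda>0$, the four lines undergo a merge at an ordinary height with probability at most $3\lambda$. The law of the distance matrix is thus within $3\lambda$, in total variation, of its law for $\lambda=0$. For small $\lambda>0$ it still fails to converge. Then $\T^n/n$ has no GP limit, although every assumption of Theorems~\ref{th:GP} and~\ref{th:GHP} other than \eqref{eq:sep} holds.

\appendix

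\section{Topologies and leaf-tightness criteria}\label{sec:app}

A measured metric space is a complete separable metric space with a Borel probability measure. The GP distance between two such spaces is the infimum, over isometric embeddings into a common space, of the Prokhorov distance $d_P$ between the measures. It identifies a space with the support of its measure. For compact spaces, the GHP distance is the infimum of $d_P$ plus the Hausdorff distance between the images. We use two standard facts. Both distances are complete and separable \cite{GPW,Mie,ADH}. GP convergence implies convergence in law of the matrix of distances between finitely many independent random points \cite{GPW}.

\begin{proposition}\label{prop:criterion}
Let $(X^n,d^n,p^n)$ be random finite measured metric spaces. Given $X^n$, let $\xi_0,\xi_1,\dots$ be independent with law $p^n$, and put $X_m^n:=\{\xi_1,\dots,\xi_m\}$. Suppose that for each $m$ the matrix $(d^n(\xi_q,\xi_r))_{q,r\in[m]}$ converges in law to some $\Delta^{(m)}$.
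\begin{enumerate}
\item[(i)] If $\lim_m\limsup_n\P(d^n(\xi_0,X_m^n)>\delta)=0$ for all $\delta>0$, then $X^n$ converges in law for the GP topology. The distance matrices of the limit have the laws of the $\Delta^{(m)}$, and these determine its law.
\item[(ii)] If $\lim_m\limsup_n\P(\max_{\xi\in X^n}d^n(\xi,X_m^n)>\delta)=0$ for all $\delta>0$, then this limit has compact support, and $X^n$ converges in law to that support for the GHP topology.
\end{enumerate}
\end{proposition}

\begin{proof}
Equip $X_m^n$ with the empirical measure $p_m^n$. For both distances it is a continuous function of the distance matrix, so it converges in law to the finite space $X_m$ built from $\Delta^{(m)}$.

Fix $k\le m$ and $\delta>0$. Split the closed $\delta$-neighbourhood of $X_k^n$ into disjoint cells $E_1,\dots,E_k$ of diameter at most $2\delta$, and let $E_0$ be its complement. Then
\[
d_P(p^n,p_m^n)\le2\delta+p^n(E_0)+\sum_{r=1}^k|p^n(E_r)-p_m^n(E_r)| .
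\]
Given $X^n$ and $\xi_1,\dots,\xi_k$, a variance bound shows that each term of the sum has mean at most $k/m+m^{-1/2}$. Moreover $\E[p^n(E_0)]=\P(d^n(\xi_0,X_k^n)>\delta)$. Letting $n$, $m$, $k$ and $1/\delta$ tend to infinity in this order gives $\lim_m\limsup_n\E[d_P(p^n,p_m^n)]=0$.

Use the GP distance in case (i) and the GHP distance in case (ii). In both cases, the distance between $X^n$ and $X_m^n$ tends to $0$ in probability as $n\to\infty$ and then $m\to\infty$. The laws of the $X^n$ therefore form a Cauchy sequence for the Prokhorov metric. By completeness, $X^n$ converges in law to some $X$, and $X_m\to X$ in law as well. So the $\Delta^{(m)}$ determine the law of $X$, and they are its distance matrices by the second fact recalled above.

In case (ii), $X$ is compact, and $X_m$ has the law of a sample of $m$ points of $X$. Such samples converge almost surely to the support of $X$ for the GHP distance. Hence $X$ has the same law as its support.
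\end{proof}

\end{document}
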